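# The curvature of $p_*(K_{\mathcal X/S}\otimes\mathcal E)$ from one Leibniz rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Berndtsson–Liu–Yang curvature formula for $p_*(K_{\mathcal X/S}\otimes\mathcal E)$, for an arbitrary Hermitian holomorphic vector bundle $\mathcal E$ and a base of any dimension. The Chern connection of the direct image is the fibre integral of the full Chern connection of $\mathcal E$. The exterior derivative of this identity is the curvature formula.

## 1. The theorem

Let $p:\mathcal X\to S$ be a proper holomorphic submersion with fibres $X_s$ of dimension $n\geq1$. Let $(\mathcal E,h)$ be a Hermitian holomorphic vector bundle on $\mathcal X$, with Chern connection $\nabla=\nabla'+\bar\partial$ and curvature $\Theta^{\mathcal E}=\nabla^2$. No sign condition is imposed on $\Theta^{\mathcal E}$.

As in [LY], assume that the dimension of
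$$E_s=H^0(X_s,K_{X_s}\otimes\mathcal E|_{X_s})$$
is constant. By Grauert's theorem, $E=p_*(K_{\mathcal X/S}\otimes\mathcal E)$ is then a holomorphic vector bundle with fibres $E_s$.

For $\mathcal E$-valued forms put $\{\alpha\otimes e,\beta\otimes e'\}=h(e,e')\,\alpha\wedge\bar\beta$. The $L^2$ product of $\mathcal E$-valued $(n,0)$-forms on $X_s$ is
$$(u,w)=c_n\int_{X_s}\{u,w\},\qquad c_n=(\sqrt{-1})^{n^2}.$$
It makes $E$ a Hermitian bundle, with Chern connection $D$ and curvature $\Theta^E=D^2$. We work over a chart of $S$ with coordinates $t^1,\dots,t^m$, and sum over repeated indices.

**Representatives.** A *representative* of a holomorphic section $u$ of $E$ is a smooth $\mathcal E$-valued $(n,0)$-form on $\mathcal X$, also written $u$, whose pull-back to each $X_s$ is $u(s)$. Representatives exist by a partition of unity. In local coordinates $(z,t)$, with $dz=dz^1\wedge\dots\wedge dz^n$, a representative has the form
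$$u=f\,dz+dt^i\wedge\gamma_i,\tag{1}$$
where $f$ is a holomorphic section of $\mathcal E$. Since $\nabla f$ has type $(1,0)$, every term of $\nabla u$ contains some $dt^i$. A partition of unity therefore gives smooth $n$-forms $a_i$ with
$$\nabla u=dt^i\wedge a_i,\qquad a_i|_{X_s}=\nu_i+\eta_i.\tag{2}$$
Here $\nu_i$ has type $(n,0)$ and $\eta_i$ has type $(n-1,1)$. They are determined by the representative: contract $\nabla u$ with a lift of $\partial/\partial t^i$ and restrict to $X_s$. Let $\pi$ be the orthogonal projection of $(n,0)$-forms onto $E_s$, and put $\nu_i^\perp=\nu_i-\pi\nu_i$.

Fix $s$ and a Hermitian metric $\omega_s$ on $X_s$. This extends the $L^2$ product to forms of all types. On $X_s$, let $\Delta'=\nabla'\nabla'^*+\nabla'^*\nabla'$, let $G'$ be its Green operator, and set, as in [LY, (3.1)],
$$v_i=-\nabla'^*G'\nu_i^\perp .$$
An $n$-form $\eta$ on $X_s$ is *primitive* if $\omega_s\wedge\eta=0$.

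**Theorem.** *Let $u$ be a local holomorphic section of $E$.*

**(a)** *For every representative whose forms $\eta_i$ are primitive on $X_s$, we have at $s$*
$$(\sqrt{-1}\,\Theta^Eu,u)=c_n\int_{X_s}\sqrt{-1}\,\{\Theta^{\mathcal E}u,u\}+\Big(-(\Delta'v_i,v_j)+(\eta_i,\eta_j)\Big)\sqrt{-1}\,dt^i\wedge d\bar t^j ,$$
*where the integral is integration along the fibre.*

**(b)** *Suppose that $\mathcal X$ carries a closed real $(1,1)$-form $\omega$ that is positive on the fibres, for example a Kähler form. Then $u$ has a representative whose forms $\eta_i$ are primitive on every fibre, with respect to $\omega_s=\omega|_{X_s}$.*

When $\mathcal X$ is Kähler, (a) is the main theorem of Liu and Yang [LY, Theorem 1.1 = Theorem 3.3]. Primitivity of the $\eta_i$ is their standing convention, and (b) shows that it can always be arranged.

## 2. Earlier proofs, and what is new

For trivial $\mathcal E$ the curvature was computed by Griffiths [G]. Berndtsson [B09] treated line bundles by pushing forward representatives. For a line bundle over a disc, the theorem is essentially formula (2.1) of [B11]. Mourougane–Takayama [MT] extended his computation to Nakano semipositive bundles, and Liu–Yang [LY] to arbitrary ones. The method was developed further in [BPW] and [CGP].

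A second approach uses Lie derivatives along horizontal lifts [N, W, V]. In particular, Varolin [V] obtains the curvature from a Gauss–Griffiths formula in an infinite-dimensional Hilbert field. This takes more preparation, but also covers families in which $\dim E_s$ jumps.

The shortest earlier proof that I know is Berndtsson's ([B09, §4], [B11, §2.1]), written out for vector bundles in [LY, §§2.3, 3.1]. It has five steps.

1. Describe the $(0,1)$-part of $D$ on smooth sections, and prove a lemma identifying the $(1,0)$-part.
2. Expand $\partial\bar\partial\,p_*\{u,u\}$ into four terms.
3. Differentiate the auxiliary identity $p_*\{\bar\partial u,u\}=0$, and use both the result and its conjugate to evaluate the terms containing $\nabla'\bar\partial u$.
4. Commute $\nabla'$ with $\bar\partial$ to make $\Theta^{\mathcal E}$ appear.
5. Compare with the expression for $\partial\bar\partial\|u\|^2$ in terms of $D$.

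**What is new here is the proof.** We keep Berndtsson's representatives, but we do not split $\nabla$ into types until all differentiation is finished. The computation is
$$(u,w)=c_np_*\{u,w\}\quad\Longrightarrow\quad(Du,w)=c_np_*\{\nabla u,w\}\quad\Longrightarrow\quad\text{curvature formula},$$
and both arrows are the same two-term Leibniz rule. The only second derivative of a representative that occurs is $\nabla^2u$, which is already the curvature term. The four-term expansion, the auxiliary identity, the conjugation and the commutation therefore disappear. No separate connection lemma is needed, since the connection is identified at the middle stage.

Unlike the proof in [LY], ours uses neither the Kähler identities nor the Bochner–Kodaira–Nakano formula, so (a) holds for any Hermitian metric $\omega_s$. It also uses no Lie derivatives or infinite-rank bundles.

The argument is modelled on the classical Gauss equation for a subbundle. For trivial $\mathcal E$, reading the curvature formula as a Gauss equation for the indefinite intersection form goes back to Griffiths; see [B11, §3.2]. The representative used for (b) is also known ([B11, §4], [BPW], [CGP]), and we include the short verification.

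## 3. The curvature computation

Integration along the fibres, denoted $p_*$, commutes with $d$ and satisfies $p_*(p^*\varphi\wedge\psi)=\varphi\wedge p_*\psi$ [D, Ch. I, §2]. For $\mathcal E$-valued forms on $\mathcal X$ put
$$[\alpha,\beta]=c_n\,p_*\{\alpha,\beta\}.$$
Since $\nabla$ is a metric connection,
$$d[\alpha,\beta]=[\nabla\alpha,\beta]+(-1)^{\deg\alpha}[\alpha,\nabla\beta].\tag{3}$$

If $\alpha$ and $\beta$ are $n$-forms, then $[\alpha,\beta]$ is the function $s\mapsto c_n\int_{X_s}\{\alpha,\beta\}$. We use the same bracket for $n$-forms on a single fibre. There it vanishes on pairs of different types, and it is the $L^2$ product on type $(n,0)$.

**Proposition.** *For holomorphic sections $u,w$ of $E$, with arbitrary representatives,*
$$(\Theta^Eu,w)=[\Theta^{\mathcal E}u,w]-\Big(\big(\nu_i^\perp(u),\nu_j^\perp(w)\big)+\big[\eta_i(u),\eta_j(w)\big]\Big)\,dt^i\wedge d\bar t^j .\tag{4}$$

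*Proof.* Write $\nabla u=dt^i\wedge a_i$ and $\nabla w=dt^j\wedge b_j$, as in (2). Since the sections are holomorphic, we also have $Du=dt^i\,D_iu$ and $Dw=dt^j\,D_jw$. For an $E$-valued form $\sigma$ on $S$ and an $\mathcal E$-valued form $\alpha$ on $\mathcal X$, the Leibniz rule thus reads
$$
\begin{aligned}
d(\sigma,w)&=(D\sigma,w)+d\bar t^j\wedge(\sigma,D_jw),\\
d[\alpha,w]&=[\nabla\alpha,w]+d\bar t^j\wedge[\alpha,b_j].
\end{aligned}
$$
The sign in (3) has been absorbed by moving $d\bar t^j$ to the front.

Apply $d$ to $(u,w)=[u,w]$ and take $(1,0)$-parts on $S$. As $[\nabla u,w]=[a_i,w]\,dt^i$ has type $(1,0)$, we get
$$(Du,w)=[\nabla u,w].\tag{5}$$
Apply $d$ to (5):
$$(\Theta^Eu,w)+(D_iu,D_jw)\,d\bar t^j\wedge dt^i=[\Theta^{\mathcal E}u,w]+[a_i,b_j]\,d\bar t^j\wedge dt^i .\tag{6}$$

Now fix a fibre. By type, (5) says that $(D_iu,w)=(\nu_i(u),w)$. Since $w(s)$ can be any element of $E_s$, we have $D_iu=\pi\nu_i(u)$, and likewise $D_jw=\pi\nu_j(w)$. By orthogonality,
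$$[a_i,b_j]=(D_iu,D_jw)+\big(\nu_i^\perp(u),\nu_j^\perp(w)\big)+\big[\eta_i(u),\eta_j(w)\big].$$
Substituting in (6) gives (4). $\square$

## 4. Proof of the Theorem

### Part (a)

Take $w=u$ in (4). It remains to rewrite two terms on the fixed fibre $X_s$ in the notation of the theorem:
$$[\eta_i,\eta_j]=-(\eta_i,\eta_j),\qquad(\nu_i^\perp,\nu_j^\perp)=(\Delta'v_i,v_j).\tag{7}$$

The first identity is the pointwise Hodge–Riemann relation, which we check directly. At a point, choose coordinates with $\omega_s=\sqrt{-1}\sum dz^k\wedge d\bar z^k$. The monomials in $dz^k,d\bar z^k$ are then orthonormal, and the volume form is $dV=c_n\,dz\wedge d\bar z$. Write $(n-1,1)$-forms as $\xi=\sum\xi_{kl}\,d\bar z^l\wedge\iota_{\partial/\partial z^k}dz$. Then
$$\omega_s\wedge\xi=\sqrt{-1}\sum_{k,l}\xi_{kl}\,d\bar z^k\wedge d\bar z^l\wedge dz,\qquad c_n\{\xi,\zeta\}=-\sum_{k,l} h(\xi_{kl},\zeta_{lk})\,dV .$$
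So a form is primitive exactly when its coefficient matrix is symmetric, and $[\xi,\zeta]=-(\xi,\zeta)$ for such forms.

For the second identity we use the defining property of the Green operator: $\Delta'G'\nu=\nu$ whenever $\nu\perp\ker\Delta'$. Let $\beta$ be an $(n,0)$-form with $\Delta'\beta=0$. Then $\nabla'^*\beta=0$, so for every $(n-1,0)$-form $\gamma$, Stokes' theorem gives
$$0=(\nabla'\gamma,\beta)=(-1)^nc_n\int_{X_s}\{\gamma,\bar\partial\beta\}.$$
Hence $\bar\partial\beta=0$, that is, $\beta\in E_s$. It follows that $\nu_i^\perp\perp\ker\Delta'$.

On $(n,0)$-forms $\Delta'=\nabla'\nabla'^*$, so $\nabla'v_i=-\nu_i^\perp$. Also $\nabla'^*v_i=0$, because $(\nabla'^*)^2=0$. Therefore
$$(\Delta'v_i,v_j)=(\nabla'v_i,\nabla'v_j)=(\nu_i^\perp,\nu_j^\perp).$$
This proves (7), and multiplying (4) by $\sqrt{-1}$ gives (a). $\square$

### Part (b)

Let $V_i$ be smooth $(1,0)$ lifts of $\partial/\partial t^i$, and put $\theta^k=dz^k-dz^k(V_i)\,dt^i$. With $f$ as in (1),
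$$u=f\,\theta^1\wedge\dots\wedge\theta^n\tag{8}$$
is the unique representative annihilated by contraction with every $V_i$. By uniqueness it is globally defined.

Take the lifts that are $\omega$-orthogonal to the fibres. Then
$$\omega=g_{k\bar l}\,\theta^k\wedge\bar\theta^l+\kappa_{i\bar j}\,dt^i\wedge d\bar t^j$$
for some functions $g_{k\bar l}$ and $\kappa_{i\bar j}$, so $\omega\wedge u=dt^i\wedge d\bar t^j\wedge\kappa_{i\bar j}u$. Apply $\nabla$ and use $d\omega=0$:
$$dt^i\wedge\omega\wedge a_i=dt^i\wedge d\bar t^j\wedge\nabla(\kappa_{i\bar j}u).$$
Contract with each lift in turn and restrict to $X_s$. The right side vanishes, so $\omega_s\wedge(\nu_i+\eta_i)=0$. Since $\omega_s\wedge\nu_i=0$ by type, $\eta_i$ is primitive. $\square$

## 5. Two consequences

Liu and Yang derive their "positive form" of the curvature by a second full computation. Since (4) holds for every representative, a substitution suffices. The change of representative is Berndtsson's ([B11, Lemma 2.1]), in the explicit form given in [LY].

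**Corollary 1** ([LY, Theorem 1.6]). *In part (a), suppose that $\omega_s$ is Kähler. Extend the $v_i$ in any way to smooth $\mathcal E$-valued $(n-1,0)$-forms on $\mathcal X$, and put $\tilde u=u-dt^i\wedge v_i$. Then at $s$*
$$(\Theta^Eu,u)=[\Theta^{\mathcal E}\tilde u,\tilde u]+(\eta_i+\bar\partial v_i,\ \eta_j+\bar\partial v_j)\,dt^i\wedge d\bar t^j .$$

*Proof.* The form $\tilde u$ represents the same section, and $\nabla\tilde u=dt^i\wedge(a_i+\nabla v_i)$. On $X_s$ we therefore have
$$\nu_i(\tilde u)=\nu_i+\nabla'v_i=\pi\nu_i,\qquad\eta_i(\tilde u)=\eta_i+\bar\partial v_i .$$
In particular $\nu_i^\perp(\tilde u)=0$.

Let $\Lambda$ be the adjoint of $\omega_s\wedge\cdot\,$; its kernel on $n$-forms is the space of primitive forms. The Kähler identity $\Lambda\bar\partial-\bar\partial\Lambda=-\sqrt{-1}\,\nabla'^*$ [D, Ch. VII, §1] gives $\Lambda\bar\partial v_i=0$. So $\eta_i(\tilde u)$ is primitive. Now apply (4) to $\tilde u$ and use the first identity in (7). $\square$

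The family is *infinitesimally trivial* at $s$ if the $\partial/\partial t^i$ lift to holomorphic sections $V_i$ of $T\mathcal X|_{X_s}$. We understand "Nakano negative along the base" with respect to such lifts:
$$h\big(\Theta^{\mathcal E}(V_i,\bar V_j)e^i,e^j\big)<0$$
for every $x\in X_s$ and every nonzero tuple $(e^1,\dots,e^m)$ in $\mathcal E_x$.

**Corollary 2** ([LY, Theorem 1.5]). *Under these two hypotheses, $E$ is Nakano negative at $s$.*

*Proof.* Extend the $V_i$ to smooth lifts and use the representatives (8). Their coefficients are holomorphic along $X_s$, so (1) gives $\eta_i=-\bar\partial(\gamma_i|_{X_s})=0$. Contraction with $V_i$ or $\bar V_j$ annihilates these representatives and their conjugates. Hence
$$[\Theta^{\mathcal E}u,w]=\big(\Theta^{\mathcal E}(V_i,\bar V_j)u,w\big)\,dt^i\wedge d\bar t^j .$$
Write $\Theta^E=\Theta^E_{i\bar j}\,dt^i\wedge d\bar t^j$. For holomorphic sections $u^1,\dots,u^m$ that do not all vanish at $s$, formula (4) gives
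$$(\Theta^E_{i\bar j}u^i,u^j)=\big(\Theta^{\mathcal E}(V_i,\bar V_j)u^i,u^j\big)-\Big\|\sum_i\nu_i^\perp(u^i)\Big\|^2<0.\qquad\square$$
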